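\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\hV}{\hat V}
\newcommand{\hR}{\hat R}
\newcommand{\htau}{\hat\tau}

\title{A short proof of the tail estimates for a pond\\ in 2D invasion percolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Van den Berg, J\'arai and V\'agv\"olgyi showed that, for invasion percolation
on the square lattice, the radius and the volume of the first pond have tails
of the same order as those of a critical percolation cluster. We give a short
proof of both results. It starts from the same classical estimates for
Bernoulli percolation, but one conditioning and a Gaussian integral take the
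place of the iterated-logarithm decompositions and the exponential moment
bound.
\end{abstract}

\section{Introduction}

Invasion percolation \cite{WW,CCN} is a growth process with no parameter
which nevertheless reproduces many features of critical Bernoulli percolation.
A sharp instance is the comparison between its first pond and a critical
cluster, obtained by van den Berg, J\'arai and V\'agv\"olgyi \cite{BJV}. The
purpose of this note is to give a simpler proof of their results. This section
describes the model, the results and the idea. Section~\ref{s:proofs} lists
the facts that we quote and contains the proofs. Our general reference for
percolation is \cite{Grimmett}.

\smallskip
Give the bonds $e$ of $\Z^2$ independent weights $\tau(e)$, uniform on
$[0,1]$. The invaded graph initially consists of the origin. At each step it
absorbs, together with its endpoints, the lightest bond that touches it and is
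not yet part of it. A bond is \emph{$p$-open} if $\tau(e)<p$. The $p$-open
bonds form Bernoulli percolation with parameter $p$, whose law we denote by
$P_p$. We write $P_{cr}$ for this law at $p_c=1/2$.

Almost surely the weights are distinct, and among the invaded bonds there is a
heaviest one, $\hat e$, whose weight $\htau$ exceeds $p_c$ (see
\cite{CCN,BPSV}). The graph invaded before $\hat e$ is the \emph{first pond}
\cite{SN}. Let $\hV$ be its vertex set and
$\hR=\max\{|x_1|+|x_2|:x\in\hV\}$ its radius. The bonds of the pond are lighter
than $\hat e$, and no other bond touching the pond is. Therefore
\begin{equation}\label{e:pond}
 \text{$\hV$ is the $\htau$-open cluster of the origin, and it is finite.}
\end{equation}
This and $\htau>p_c$ are all that we use about the invasion.

Let $\|x\|=\max(|x_1|,|x_2|)$, $B(n)=\{x:\|x\|\le n\}$ and
$\partial B(n)=\{x:\|x\|=n\}$. In Bernoulli percolation, $\leftrightarrow$
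denotes connection by an open path and $\cC(v)$ is the open cluster of $v$.
For $n\ge1$ put
\[
 \pi(n,p)=P_p(0\leftrightarrow\partial B(n)),\qquad
 \pi(n)=\pi(n,p_c),\qquad s(n)=n^2\pi(n).
\]
We write $f\asymp g$ if $f/g$ lies between two positive finite constants.

Van den Berg, Peres, Sidoravicius and Vares \cite{BPSV} determined
$P(\hR\ge n)$ up to a logarithmic factor. The three statements below, all due
to \cite{BJV}, remove that factor and treat the volume as well.

\begin{theorem}\label{t:radius}
$P(\hR\ge n)\asymp\pi(n)$ for $n\ge1$.
\end{theorem}

\begin{theorem}\label{t:volume}
There are constants $0<c,c'<\infty$ such that, for all $n\ge1$,
\[
 c\,\pi(n)\le P_{cr}(|\cC(0)|>s(n))\le P(|\hV|>s(n))\le c'\pi(n).
\]
\end{theorem}

\begin{corollary}\label{c:volume}
$P(|\hV|\ge n)\asymp P_{cr}(|\cC(0)|\ge n)$ for $n\ge1$.
\end{corollary}

The difficulty is that the level $\htau$ in \eqref{e:pond} is random and
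depends on the whole configuration. In \cite{BJV}, following J\'arai
\cite{Jarai}, its range is cut into intervals defined through iterated
logarithms, and the FKG inequality is applied on each. For the volume, this is
combined with a second decomposition, according to the radius, and with bounds
on all moments of near-critical cluster sizes. The later work
\cite{DSV,DS} on ponds also relies on the iterated-logarithm scheme.

We do not decompose at all. We condition on a \emph{local} level, namely the
level $T$ at which the origin becomes connected to $\partial B(m)$. If the pond
is large, then at level $T$ there is not yet an open circuit around
$B(m-1)$ joined to infinity. The existence of such a circuit is decided by
weights that are independent of $T$. Moreover, $\pi(m,T)$ is exactly uniform on
$[0,1]$. Integrating over this uniform variable gives Theorem~\ref{t:radius}.
The same computation with two uniform variables bounds $P(x\in\hV)$, and
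Markov's inequality then gives the upper bound for the volume.

\medskip\noindent
\textbf{Remark.} As in \cite{BPSV} and \cite{BJV}, the one deep input is
Kesten's near-critical estimate for Bernoulli percolation at a fixed parameter
\cite{Kesten87}, which we quote and do not reprove. No earlier estimate on
ponds is used. The idea of controlling the invasion by an open circuit joined
to infinity appears in \cite{Jarai}. The two-point bound of
Lemma~\ref{l:two} was first obtained, by the iterated-logarithm method, in
\cite[Theorem~1.1]{DSV}. Passing from radius and two-point bounds to the
volume by Markov's inequality is a standard device, for which we claim no
novelty (compare the study of pond volumes in \cite{DS}).

\section{Proofs of the main results}\label{s:proofs}

The constants $C_1,C_2,\dots$ are positive, finite and absolute.

\subsection{Preliminaries}

A \emph{crossing} of a rectangle is a path in it that joins the two short
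sides (two specified opposite sides, for a square) and uses no bond of the
other two sides. Let $u(n,p)$ be the probability that a $4n\times n$ rectangle
has no $p$-open crossing. Fix a sufficiently small $\varepsilon_0>0$. For
$p>p_c$, the correlation length $L(p)$ is the least $n$ for which an
$n\times n$ square has a $p$-open horizontal crossing with probability at least
$1-\varepsilon_0$.

We use the Harris--FKG inequality and two consequences of the
Russo--Seymour--Welsh (RSW) theorem \cite[Section~11.7]{Grimmett}:
$\sup_{n\ge2}u(n,p_c)<1$, and $u(L(p),p)\le1/50$ when $\varepsilon_0$ is small
enough. We also need three classical estimates.

\begin{enumerate}
\item (Kesten \cite[Theorem~1]{Kesten87}; see also \cite{Nolin,DMT}.) There is
$C_1\ge1$ such that
\begin{equation}\label{e:kesten}
 \pi(n,p)\le C_1\pi(n),\qquad p>p_c,\quad 1\le n\le L(p).
\end{equation}
In \cite{BJV} this result is used through its consequence
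$P_p(0\leftrightarrow\infty)\asymp\pi(L(p))$.

\item (Kesten \cite[(3.61)]{Kesten87}, extending
\cite[Corollary~3.15]{BK}.) There is $C_2$ such that
\begin{equation}\label{e:sqrt}
 \pi(m)\le C_2\sqrt{n/m}\;\pi(n),\qquad 1\le m\le n.
\end{equation}

\item (See \cite{Kesten87,Nolin}.) There is $C_3$ such that
\begin{equation}\label{e:exp}
 u(n,p)\le e^{-C_3n/L(p)},\qquad p>p_c,\quad n\ge L(p).
\end{equation}
For convenience we recall the usual rescaling proof. An $8n\times n$ strip can
be crossed by gluing crossings of three $4n\times n$ rectangles and two
squares, so it fails to be crossed with probability at most $5u(n,p)$. Two
parallel strips give $u(2n,p)\le25u(n,p)^2$. Hence $25u(\ell,p)\le2^{-2^j}$ for
$\ell=2^jL(p)$, and $u(n,p)\le5u(\ell,p)\le2^{-n/(2L(p))}$ for
$\ell\le n<2\ell$.
\end{enumerate}

\subsection{Proof of Theorem \ref{t:radius}}

For $m\ge1$, the \emph{frame} of size $m$ consists of the rectangle
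$[-2m,2m]\times[m,2m]$ and its three rotations about the origin by multiples
of a right angle. Crossings of these four rectangles form a connected set
that meets every path from $B(m)$ to $\partial B(2m)$.

To the frame we add the rectangles $Q_0,Q_1,\dots$, where $Q_j$ is
$[0,2^{j+2}m]\times[2^jm,2^{j+1}m]$ for even $j$, and the reflection of this
rectangle in the diagonal for odd $j$. A crossing of $Q_0$ meets every crossing
of the right-hand rectangle of the frame, and a crossing of $Q_j$ meets every
crossing of $Q_{j+1}$. All these rectangles avoid $B(m-1)$ and lie in the
half-plane $\{z:z_1\ge-2m\}$.

Let $A_m(p)$ be the event that at least one of these rectangles has no
$p$-open crossing, and put $q_m(p)=P(A_m(p))$. The event $A_m(p)$ shrinks as
$p$ grows. If it does not occur, then every $p$-open cluster that meets both
$B(m)$ and $\partial B(2m)$ is infinite. So by \eqref{e:pond},
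\begin{equation}\label{e:block}
 \text{if $\hV$ meets $\partial B(2m)$, then $A_m(p)$ occurs for every
 $p\le\htau$.}
\end{equation}

We first eliminate the correlation length from the estimates above.

\begin{lemma}\label{l:gauss}
There are $C_4,C_5$ such that, for all $m\ge1$ and $p\in[0,1]$,
\[
 q_m(p)\le C_4\exp\Big\{-C_5\,\frac{\pi(m,p)^2}{\pi(m)^2}\Big\}.
\]
\end{lemma}

\begin{proof}
Put $C_5=C_3/(C_1C_2)^2$. If $p\le p_c$, or if $p>p_c$ and $m\le L(p)$, then
$\pi(m,p)\le C_1\pi(m)$, and the right-hand side is at least $1$ provided
$C_4\ge e^{C_5C_1^2}$. Otherwise $m>L=L(p)$. Then \eqref{e:kesten} and
\eqref{e:sqrt} give
\[
 \pi(m,p)\le\pi(L,p)\le C_1\pi(L)\le C_1C_2\sqrt{m/L}\;\pi(m),
\]
that is, $C_3m/L\ge C_5\pi(m,p)^2/\pi(m)^2$. It remains to note that, by
\eqref{e:exp},
\[
 q_m(p)\le4u(m,p)+\sum_{j\ge0}u(2^jm,p)
 \le\frac{5}{1-e^{-C_3}}\,e^{-C_3m/L}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:radius}]
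Since $\htau>p_c$, the pond contains the $p_c$-open cluster of the origin.
Hence $P(\hR\ge n)\ge\pi(n)$.

For the upper bound, fix $m\ge1$ and define, for each vertex $v$,
\[
 T_v=\min_\gamma\,\max_{e\in\gamma}\tau(e),
\]
where $\gamma$ runs over the paths from $v$ to $v+\partial B(m)$. This variable
depends only on the bonds with an endpoint in $v+B(m-1)$. Its distribution
function is the polynomial $p\mapsto\pi(m,p)$, which is continuous. Therefore
$\pi(m,T_v)$ is uniformly distributed on $[0,1]$.

If $\hV$ meets $\partial B(2m)$, then $T_0<\htau$ by \eqref{e:pond}, so
$A_m(T_0)$ occurs by \eqref{e:block}. The weights in the rectangles are
independent of $T_0$. Conditioning on $T_0$ and applying Lemma~\ref{l:gauss},
we obtain
\begin{equation}\label{e:one}
 P\big(\hV\cap\partial B(2m)\ne\emptyset\big)\le E\,q_m(T_0)
 \le C_4\int_0^1e^{-C_5t^2/\pi(m)^2}\,dt\le C_6\pi(m).
\end{equation}

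Now let $n\ge4$ and $m=\lfloor n/4\rfloor$, so that $n\le7m$. If $\hR\ge n$,
then $\hV$ meets $\partial B(2m)$. By \eqref{e:one} and \eqref{e:sqrt},
$P(\hR\ge n)\le\sqrt7\,C_2C_6\,\pi(n)$. The cases $n\le3$ only affect the
constant.
\end{proof}

\subsection{Proof of Theorem \ref{t:volume}}

The argument for \eqref{e:one} applies equally well to two vertices.

\begin{lemma}\label{l:two}
If $m\ge1$ and $\|x\|\ge3m$, then $P(x\in\hV)\le(C_4/C_5)\,\pi(m)^2$.
\end{lemma}

\begin{proof}
By symmetry we may assume that $x_1\le-3m$. Then $x+B(m-1)$ lies strictly to
the left of all the rectangles, and $T_0$, $T_x$ and the weights in the
rectangles are independent. Put $T=\max(T_0,T_x)$. The variable $\pi(m,T)$ is
the maximum of two independent uniform variables, so it has density $2t$ on
$[0,1]$.

If $x\in\hV$, there is a $\htau$-open path from $0$ to $x$. It meets
$\partial B(m)$, $\partial B(2m)$ and $x+\partial B(m)$. Hence $T<\htau$, and
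$A_m(T)$ occurs by \eqref{e:block}. As before,
\[
 P(x\in\hV)\le E\,q_m(T)\le C_4\int_0^1 2t\,e^{-C_5t^2/\pi(m)^2}\,dt
 \le\frac{C_4}{C_5}\,\pi(m)^2.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:volume}]
The second inequality holds because $\hV$ contains the $p_c$-open cluster of
the origin.

For the third, let $\|x\|=r$ with $3\le r\le n$. Lemma~\ref{l:two} with
$m=\lfloor r/3\rfloor\ge r/5$, together with \eqref{e:sqrt}, gives
$P(x\in\hV)\le C_7(n/r)\pi(n)^2$. There are $8r$ such vertices $x$, and
$n\pi(n)^2$ is bounded away from $0$ by \eqref{e:sqrt}. Thus
\[
 E|\hV\cap B(n)|\le|B(2)|+\sum_{r=3}^n8r\,C_7\,\frac nr\,\pi(n)^2
 \le C_8n^2\pi(n)^2=C_8s(n)\pi(n).
\]
By Markov's inequality and Theorem~\ref{t:radius},
\[
 P(|\hV|>s(n))\le P(\hR\ge n)+\frac{E|\hV\cap B(n)|}{s(n)}\le c'\pi(n).
\]

The first inequality concerns critical percolation alone and is due to Kesten
\cite[Remark~(9)]{Kesten86}. We include a short counting proof, of the kind
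used for hyperscaling inequalities (see \cite{BCKS}). Work under $P_{cr}$, and
let $N=Kn$ for an integer $K\ge2$. Let $D$ be the event that the four
rectangles of the frame of size $N$ have open crossings, and set
\[
 Y=\mathbf 1_D\cdot\#\{v\in B(N):v\leftrightarrow\partial B(2N)\}.
\]
Each $v\in B(N)$ is connected to $\partial B(2N)$ with probability at least
$\pi(3N)$. So RSW and FKG give $E_{cr}Y\ge C_9|B(N)|\,\pi(3N)$. The vertices
counted by $Y$ all belong to one cluster, whence
\[
 Y\le s(n)+\#\{v\in B(N):|\cC(v)|>s(n)\}.
\]
Taking expectations, dividing by $|B(N)|\ge K^2n^2$ and using \eqref{e:sqrt},
we get
\[
 P_{cr}(|\cC(0)|>s(n))\ge C_9\pi(3Kn)-\frac{\pi(n)}{K^2}
 \ge\Big(\frac{C_9}{C_2\sqrt{3K}}-\frac1{K^2}\Big)\pi(n).
\]
The last bracket is positive for a large fixed $K$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:volume}]
We have $s(1)<1$, and $s(k)\to\infty$ by \eqref{e:sqrt}. Given $n\ge1$, we can
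therefore choose $k$ with $s(k)<n\le s(k+1)$. By Theorem~\ref{t:volume},
\[
 c\,\pi(k+1)\le P_{cr}(|\cC(0)|\ge n)\le P(|\hV|\ge n)\le c'\pi(k),
\]
and $\pi(k)\le\sqrt2\,C_2\,\pi(k+1)$ by \eqref{e:sqrt}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BJV} van den Berg, J., J\'arai, A.A. and V\'agv\"olgyi, B.:
The size of a pond in 2D invasion percolation.
Electron. Commun. Probab. \textbf{12}, 411--420 (2007)

\bibitem{BK} van den Berg, J. and Kesten, H.:
Inequalities with applications to percolation and reliability.
J. Appl. Probab. \textbf{22}, 556--569 (1985)

\bibitem{BPSV} van den Berg, J., Peres, Y., Sidoravicius, V. and Vares, M.E.:
Random spatial growth with paralyzing obstacles.
Ann. Inst. H. Poincar\'e Probab. Statist. \textbf{44}, 1173--1187 (2008)

\bibitem{BCKS} Borgs, C., Chayes, J.T., Kesten, H. and Spencer, J.:
Uniform boundedness of critical crossing probabilities implies hyperscaling.
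Random Structures Algorithms \textbf{15}, 368--413 (1999)

\bibitem{CCN} Chayes, J.T., Chayes, L. and Newman, C.M.:
The stochastic geometry of invasion percolation.
Commun. Math. Phys. \textbf{101}, 383--407 (1985)

\bibitem{DS} Damron, M. and Sapozhnikov, A.:
Outlets of 2D invasion percolation and multiple-armed incipient infinite
clusters. Probab. Theory Related Fields \textbf{150}, 257--294 (2011)

\bibitem{DSV} Damron, M., Sapozhnikov, A. and V\'agv\"olgyi, B.:
Relations between invasion percolation and critical percolation in two
dimensions. Ann. Probab. \textbf{37}, 2297--2331 (2009)

\bibitem{DMT} Duminil-Copin, H., Manolescu, I. and Tassion, V.:
Near critical scaling relations for planar Bernoulli percolation without
differential inequalities. arXiv:2111.14414 (2021)

\bibitem{Grimmett} Grimmett, G.R.: \textit{Percolation}, 2nd edition.
Springer (1999)

\bibitem{Jarai} J\'arai, A.A.:
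Invasion percolation and the incipient infinite cluster in 2D.
Commun. Math. Phys. \textbf{236}, 311--334 (2003)

\bibitem{Kesten86} Kesten, H.:
The incipient infinite cluster in two-dimensional percolation.
Probab. Theory Related Fields \textbf{73}, 369--394 (1986)

\bibitem{Kesten87} Kesten, H.: Scaling relations for 2D-percolation.
Commun. Math. Phys. \textbf{109}, 109--156 (1987)

\bibitem{Nolin} Nolin, P.: Near-critical percolation in two dimensions.
Electron. J. Probab. \textbf{13}, 1562--1623 (2008)

\bibitem{SN} Stein, D.L. and Newman, C.M.:
Broken ergodicity and the geometry of rugged landscapes.
Phys. Rev. E \textbf{51}, 5228--5238 (1995)

\bibitem{WW} Wilkinson, D. and Willemsen, J.F.:
Invasion percolation: a new form of percolation theory.
J. Phys. A \textbf{16}, 3365--3376 (1983)

\end{thebibliography}
\end{document}
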